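\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cata}{\mathcal{A}}
\newcommand{\catb}{\mathcal{B}}
\newcommand{\catd}{\mathcal{D}}
\newcommand{\cate}{\mathcal{E}}
\newcommand{\catm}{\mathcal{M}}
\newcommand{\catp}{\mathcal{P}}
\newcommand{\catt}{\mathcal{T}}
\newcommand{\catu}{\mathcal{U}}
\newcommand{\catv}{\mathcal{V}}
\newcommand{\catw}{\mathcal{W}}
\newcommand{\uc}{\underline{c}}
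\newcommand{\ud}{\underline{d}}
\newcommand{\dc}{\binom{\ud}{\uc}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\alg}{\mathbf{Alg}}
\newcommand{\halg}{\mathbf{Alg}^{h}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\Phat}{\widehat{\sfP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On Rectification for Algebras over Colored PROPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strict algebras over a cofibrant colored PROP with non-empty inputs, localized at the weak equivalences, form the $\infty$-category of homotopy coherent algebras. The base may be any tractable symmetric monoidal model category with cofibrant unit in which every object is fibrant, such as chain complexes over an arbitrary commutative ring. A simplicial version gives point-set models for $E_n$-coalgebra spectra. Over unbounded chain complexes, PROPs with non-empty outputs are covered as well. Counterexamples show that neither the condition on fibrancy nor the condition on inputs and outputs can be dropped.
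\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coalgebras, bialgebras, and topological conformal field theories have operations with several outputs. Such structures are governed by PROPs \cite{maclane}, or by colored PROPs when there are several underlying objects. Since the work of Boardman and Vogt \cite{bv}, one expects the algebras over a \emph{cofibrant} PROP to be homotopy invariant. Johnson and Yau \cite[Theorem 1.2]{jy} proved one form of this principle over a symmetric monoidal model category $\cate$. An algebra structure can be pushed forward along a family of maps whose tensor products are all acyclic cofibrations with fibrant targets. It can be pulled back if they are all acyclic fibrations with cofibrant sources.

In this paper we determine the whole homotopy theory of these algebras. Let $\alg(\sfP)$ be the category of strict $\sfP$-algebras whose underlying objects are \emph{bifibrant}, that is, cofibrant and fibrant. Let $L\alg(\sfP)$ be its $\infty$-categorical localization at the weak equivalences. There is also an $\infty$-category $\halg(\sfP)$ of \emph{coherent} algebras, which are the enriched symmetric monoidal $\infty$-functors from $\sfP$ to the $\infty$-category $\catv$ underlying $\cate$ (Definition \ref{def:coherent}). The rectification problem asks whether the comparison functor
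\begin{equation}\label{eq:comparison}
L\alg(\sfP) \longrightarrow \halg(\sfP)
\end{equation}
is an equivalence. For operads this is well understood \cite{hinich,haugseng}, and the proofs use free algebras. Over a PROP there are in general no free algebras and no model structure on algebras.

Several parts of the problem have been solved. Fresse \cite{fresse} showed that homotopic structures are connected by zigzags of weak equivalences, assuming that tensor products preserve fibrations. In the differential graded setting, Yalin proved that $L\alg(\sfP)$ is invariant under weak equivalences of cofibrant PROPs \cite{yalin1,yalin2}, and extended Rezk's description \cite{rezk} of the space of structures on a fixed object \cite{yalin3}. For cobar constructions of coproperads in characteristic $0$, Hoffbeck, Leray, and Vallette \cite{hlv} compared zigzags with $\infty$-morphisms and described the homotopy category of the latter. The closest result to ours is due to Petersen, Roca i Lucio, and Yalin \cite{pry}, who proved rectification for \emph{coalgebras over a cofibrant dg operad over a field}. They expect it to hold over any ring and outside the dg setting, and mention ongoing work in that direction. We treat colored PROPs over general base categories, subject to the following condition.

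\begin{definition}\label{def:fibrancy}
A symmetric monoidal model category satisfies the \textbf{fibrancy condition} if one of the following holds.
\begin{enumerate}
\item[(F1)] Every object is fibrant.
\item[(F2)] The unit is fibrant, the tensor product of two bifibrant objects is fibrant, and the tensor product of two acyclic fibrations between bifibrant objects is a fibration.
\end{enumerate}
\end{definition}

Condition (F1) holds for chain complexes, bounded below by $0$ or not, and for simplicial modules, over any commutative ring. It also holds for pointed topological spaces and for the $S$-modules of \cite{ekmm}. It says nothing about tensor products of fibrations. Condition (F2) holds in every Cartesian model category, for instance simplicial sets.

A PROP has \emph{non-empty inputs} if its only operation without inputs is the identity of the unit. Counits are allowed. The PROPs of \cite{jy}, including the one that defines homotopy topological conformal field theories, are of this kind (Remark \ref{rk:jy}). We write $\Ch(R)$ for unbounded chain complexes over a commutative ring $R$, with the projective model structure.

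\begin{theorem}[Rectification of Homotopy Algebras]\label{thm:main}
Let $\cate$ be a tractable symmetric monoidal model category with cofibrant unit that satisfies the fibrancy condition. Let $\sfP$ be a cofibrant colored PROP in $\cate$. Suppose that either
\begin{enumerate}
\item $\sfP$ has non-empty inputs, or
\item $\sfP$ has non-empty outputs and $\cate = \Ch(R)$.
\end{enumerate}
Then \eqref{eq:comparison} is an equivalence of $\infty$-categories.
\end{theorem}

Coalgebras over a cofibrant operad fall under case (1). Over a field, our $\infty$-category of coherent coalgebras therefore agrees with that of \cite{pry}, since both are equivalent to the same localization.

\begin{corollary}[Homotopy Invariance]\label{cor:invariance}
In either case of Theorem \ref{thm:main}, the following statements hold.
\begin{enumerate}
\item A weak equivalence $\sfP \to \sfQ$ between two such PROPs induces an equivalence $L\alg(\sfQ) \simeq L\alg(\sfP)$.
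\item The fiber of the forgetful functor $L\alg(\sfP) \to \catv^{\frakC}$ over a family $X$ of bifibrant objects is the derived space of PROP maps from $\sfP$ to the endomorphism PROP $E_X$.
\end{enumerate}
\end{corollary}

Here $\frakC$ is the set of colors. By (2), every weak equivalence between bifibrant families identifies their spaces of structures, with no assumption on its tensor powers. Part (1) includes the case of simplicial modules conjectured in \cite{yalin1}, for PROPs with non-empty inputs.

The unit of the category of $S$-modules is not cofibrant. The next result allows this, and its target is the usual $\infty$-category of symmetric monoidal functors. The precise setting is given in \S\ref{subsec:conventions}.

\begin{theorem}[Rectification over Simplicial PROPs]\label{thm:simplicial}
Let $\cate$ be a topological symmetric monoidal model category satisfying \textup{(F1)}, or a simplicial one satisfying \textup{(F2)}. Let $\sfP$ be a cofibrant simplicial colored PROP with non-empty inputs, and let $\sfP_\infty$ be its underlying symmetric monoidal $\infty$-category. Then
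\[
L\alg(\sfP) \simeq \Fun^{\otimes}(\sfP_\infty, \catv).
\]
\end{theorem}

\begin{corollary}[Coalgebra Spectra]\label{cor:spectra}
Let $\sfO$ be a cofibrant simplicial operad, for example a cofibrant $E_n$-operad with $1 \le n \le \infty$. The localization of the category of strict $\sfO$-coalgebras in cofibrant $S$-modules is the $\infty$-category $\mathrm{Alg}_{\sfO}(\mathrm{Sp}^{op})^{op}$ of $\sfO$-coalgebras in spectra.
\end{corollary}

By contrast, P\'eroux and Shipley \cite{ps} showed that strictly coassociative and counital coalgebras in $S$-modules are all cocommutative.

One would like \eqref{eq:comparison} to be an equivalence for every cofibrant PROP over every base. This is false, for two independent reasons.

\begin{theorem}[Failure of Rectification]\label{thm:failure}
\leavevmode
\begin{enumerate}
\item Let $\cate$ be pointed simplicial sets with the smash product, and let $\sfP$ be free on one operation with one input and two outputs. Some coherent $\sfP$-algebra is not equivalent to any strict one, fibrant or not.
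\item Let $\Bbbk$ be a field of characteristic $0$. There is a cofibrant $1$-colored PROP in $\Ch(\Bbbk)$, weakly equivalent to the initial PROP, with two acyclic algebras that are not connected by any zigzag of morphisms. For this PROP, \eqref{eq:comparison} is not an equivalence.
\end{enumerate}
\end{theorem}

The PROP in (2) has both operations without inputs and operations without outputs. It shows that the invariance theorems of \cite{fresse,yalin1} also have to be read with a restriction on such operations, even in characteristic $0$. We do not determine the most general base for which case (2) of Theorem \ref{thm:main} holds.

The paper is organized as follows. Section \ref{sec:props} defines strict and coherent algebras. Section \ref{sec:cells} computes the effect of a cell attachment on coherent algebras. Induction over cells is also the strategy of \cite{pry}, where the strict coalgebras carry a model structure. In Section \ref{sec:diagrams} we work instead with diagrams of algebras, indexed on categories for which cofibrant diagrams are closed under tensor products. There we use the endomorphism PROPs of diagrams from \cite{fresse,jy}, together with a mapping cylinder argument that avoids tensor products of fibrations. Section \ref{sec:rectification} shows that these diagrams detect equivalences of $\infty$-categories and proves the positive results. Section \ref{sec:counter} proves Theorem \ref{thm:failure}.

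\section{Colored PROPs and their algebras}\label{sec:props}

In this section we fix the setting and construct the comparison functor.

\subsection{Conventions}\label{subsec:conventions}
Symmetric monoidal model categories are as in \cite{hovey}. \emph{Tractable} means combinatorial, with generating cofibrations and generating acyclic cofibrations that have cofibrant sources. We use the $\infty$-categorical language of \cite{ha}, and large categories are localized in a larger universe. Our PROPs live in a category $\catb$ with cofibrant unit $\bone$, and their algebras live in $\cate$. There are two settings.
\begin{itemize}
\item In the \textbf{enriched setting}, $\cate$ is tractable with cofibrant unit, and $\catb = \cate$.
\item In the \textbf{simplicial setting}, $\catb$ is simplicial sets. We are given a strong symmetric monoidal left adjoint $\catb \to \cate$ whose action makes $\cate$ a simplicial model category. We assume either (F2), or (F1) together with the condition that the simplicial enrichment is the singular complex of a topological one.
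\end{itemize}
In both settings $\Hom$ denotes the hom-object in $\catb$. We use two standard facts about a model category $\catm$.
\begin{enumerate}
\item[(M1)] For a small category $K$, the functor $L(\catm^K) \to \Fun(K, L\catm)$ is an equivalence \cite[Theorem 7.9.8]{cisinski}.
\item[(M2)] Consider a commutative square from a cofibration between cofibrant objects to a fibration between fibrant objects. Every component of its space of diagonal fillers in $L\catm$ contains a strict filler. Indeed, simplicial frames present this space as a fiber of a Kan fibration, with the strict fillers as vertices \cite[Chapter 16]{hir}.
\end{enumerate}

\subsection{Cell PROPs}
A \textbf{profile} is a finite, possibly empty, sequence of colors. A $\frakC$-colored \textbf{PROP} is a strict symmetric monoidal $\catb$-category whose objects are the profiles, with concatenation as product. Its object of morphisms from $\uc$ to $\ud$ is written $\sfP\dc$, and $(\uc;\ud)$ is the \textbf{biarity}. The PROP has \textbf{non-empty inputs} if $\sfP\binom{\ud}{\varnothing}$ is initial for $\ud \neq \varnothing$ and is $\bone$ for $\ud = \varnothing$. Non-empty outputs are defined dually.

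For $X \in \cate^\frakC$, put $X_{\uc} = X_{c_1} \otimes \cdots \otimes X_{c_n}$ and $E_X\dc = \Hom(X_{\uc}, X_{\ud})$. A $\sfP$-algebra structure on $X$ is a PROP map $\sfP \to E_X$.

A \textbf{collection} is a family $A = (A_\alpha)_{\alpha \in \Lambda}$ of cofibrant objects of $\catb$, each assigned a biarity $(\uc_\alpha;\ud_\alpha)$. The free PROP $F(A)$ corepresents families of maps $A_\alpha \to \sfQ\binom{\ud_\alpha}{\uc_\alpha}$. It is described by graphs \cite[Appendix A]{fresse}. For us a \textbf{graph} is finite and directed, has no directed cycles, and has colored edges and input and output legs. It may be disconnected and may contain edges that meet no vertex. Each vertex $v$ has a label $\alpha(v) \in \Lambda$, and its incoming and outgoing edges are ordered and colored by $\uc_{\alpha(v)}$ and $\ud_{\alpha(v)}$.

Suppose that every vertex has an input. Then an automorphism fixing the legs is the identity, by induction along the direction of the edges. The same holds if every vertex has an output. We refer to this as \textbf{rigidity}. In either case
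\begin{equation}\label{eq:free}
F(A)\dc = \coprod_G \bigotimes_{v \in G} A_{\alpha(v)},
\end{equation}
where $G$ runs over the isomorphism classes of graphs with ordered legs $(\uc;\ud)$.

A \textbf{cell PROP} is the colimit of a continuous transfinite sequence $(\sfP_\beta)$ in which $\sfP_0$ is initial and each $\sfP_\beta \to \sfP_{\beta+1}$ is a pushout of a map $F(A) \to F(B)$. Here $A \to B$ is a cofibration between cofibrant objects, placed in one biarity. A \textbf{cofibrant} PROP is a retract of a cell PROP. By the small object argument, a cofibrant PROP with non-empty inputs is a retract of a cell PROP whose cells all have $\uc \neq \varnothing$. Such a PROP lifts against every PROP map that is an acyclic fibration in the biarities with $\uc \neq \varnothing$. The dual statements hold for outputs.

\begin{remark}\label{rk:jy}
The PROPs of \cite{jy} have neither identities nor empty profiles. The forgetful functor from our PROPs to theirs has a left adjoint, which preserves free objects and colimits and does not change the algebras. It therefore turns a cofibrant PROP in their sense into a cofibrant PROP with non-empty inputs.
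\end{remark}

\subsection{Coherent algebras}
In the enriched setting, let $\catv$ be the localization of the cofibrant objects of $\cate$. It is a presentably symmetric monoidal $\infty$-category, that is, an object of $\CAlg(\PrL)$. Let $\sfP$ have cofibrant entries. Enriched presheaves on $\sfP$ carry the projective model structure and the Day convolution. The representables satisfy $y(\uc) \otimes y(\ud) = y(\uc,\ud)$, so this is a symmetric monoidal model category with cofibrant unit. Localizing its cofibrant objects gives $\Phat \in \CAlg(\PrL)_{\catv/}$, functorially in $\sfP$ by left Kan extension.

In the simplicial setting, a simplicial symmetric monoidal category $\catd$ has an underlying symmetric monoidal $\infty$-category $\catd_\infty = \colim_{[n] \in \Delta^{op}} \catd_n$. This is a model for its homotopy coherent nerve. Take for $\catd$ the full subcategory of $\cate$ on the bifibrant objects and the objects isomorphic to the unit. It is closed under tensor products, and these preserve weak equivalences by the unit axiom. Let $\catv$ be the symmetric monoidal localization of $\catd_\infty$ at the weak equivalences. Tensoring with a bifibrant replacement of the unit deforms $\catd$ into the bifibrant objects. So the underlying $\infty$-category of $\catv$ is again $L\cate$.

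\begin{definition}\label{def:coherent}
The $\infty$-category of \textbf{coherent $\sfP$-algebras} is
\[
\halg(\sfP) = \Fun^{L,\otimes}_{\catv/}(\Phat, \catv) \qquad\text{or}\qquad \halg(\sfP) = \Fun^{\otimes}(\sfP_\infty, \catv)
\]
in the enriched or the simplicial setting, respectively. The first consists of the colimit-preserving symmetric monoidal functors under $\catv$. Its mapping space from a small simplicial set $S$ is the space of maps $\Phat \to \Fun(S,\catv)$ in $\CAlg(\PrL)_{\catv/}$.
\end{definition}

The first formula expresses enriched symmetric monoidal functors out of $\sfP$ through the universal property of Day convolution. A strict algebra $X$ with cofibrant underlying objects gives the symmetric monoidal left Quillen functor $M \mapsto \int^{\uc} M(\uc) \otimes X_{\uc}$ on presheaves. In the simplicial setting, an object of $\alg(\sfP)$ is a simplicial symmetric monoidal functor $\sfP \to \catd$. In both settings we obtain a functor
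\[
\gamma \colon \alg(\sfP) \longrightarrow \halg(\sfP)
\]
that is natural in $\sfP$.

For a collection $A$, let $\Ins(A)$ be the $\infty$-category of objects $X \in \catv^\frakC$ equipped with maps $A_\alpha \otimes X_{\uc_\alpha} \to X_{\ud_\alpha}$. It is the pullback of $\prod_\alpha \Fun(\Delta^1,\catv) \to \prod_\alpha (\catv \times \catv)$ to $\catv^\frakC$. Evaluation on generators gives a natural functor $\halg(F(A)) \to \Ins(A)$. Its composite with $\gamma$ sends a strict algebra to its generating operations, viewed in $\catv$.

\section{Cell attachments and coherent algebras}\label{sec:cells}

The goal of this section is the following computation. In the enriched setting it does not use the fibrancy condition.

\begin{proposition}\label{prop:cells}
Suppose that all the biarities involved have non-empty inputs or, in the enriched setting, that all have non-empty outputs.
\begin{enumerate}
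\item The functor $\halg(F(A)) \to \Ins(A)$ is an equivalence for every collection $A$. In particular $\halg(\sfP_0) \simeq \catv^\frakC$.
\item For a cell PROP, each square
\[
\begin{CD}
\halg(\sfP_{\beta+1}) @>>> \Ins(B)\\
@VVV @VVV\\
\halg(\sfP_\beta) @>>> \Ins(A)
\end{CD}
\]
is a pullback, and $\halg(\sfP_\lambda) \simeq \lim_{\beta < \lambda} \halg(\sfP_\beta)$ at limit ordinals $\lambda$.
\end{enumerate}
\end{proposition}

It follows that, for such a cell PROP, $\halg(\sfP)$ is locally small and its forgetful functor to $\catv^\frakC$ is conservative. Thus $\gamma$ inverts exactly the weak equivalences, and it induces \eqref{eq:comparison}.

We begin with PROPs in sets. The next lemma is closely related to the description of free $\infty$-properads by Barkan and Steinebrunner \cite{bs}, and the use of a levelwise free nerve comes from their work.

\begin{lemma}\label{lem:discrete}
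Let $\sfQ$ be the free PROP in sets on generators $g \colon \uc_g \to \ud_g$ with $\uc_g \neq \varnothing$. For every symmetric monoidal $\infty$-category $\catw$, evaluation identifies $\Fun^\otimes(\sfQ,\catw)$ with the $\infty$-category of objects $X \in \catw^\frakC$ equipped with maps $X_{\uc_g} \to X_{\ud_g}$.
\end{lemma}

\begin{proof}
Consider the Rezk nerve $N_n = \Fun([n],\sfQ)^\simeq$, a commutative monoid in simplicial spaces. The isomorphisms of $\sfQ$ are the permutations. By rigidity, $N_n$ is equivalent to the groupoid of graphs with unordered legs, equipped with a \emph{leveling}. This is a function from the vertices to $\{1,\dots,n\}$ that weakly increases along edges. The monoid structure is disjoint union, so $N_n$ is the free commutative monoid on the groupoid of connected leveled graphs.

Let $N^{(k)} \subset N$ consist of the leveled graphs whose components have at most $k$ vertices. Then $N^{(0)}$ is the constant simplicial object $\Sym(\frakC)$, where $\Sym$ denotes the free commutative monoid.

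Let $G$ be connected with vertex set $V$ of cardinality $k \ge 1$. Let $D(G)$ be the nerve of the poset of subsets of $V$ that are closed under predecessors. A chain $V_0 \subset \cdots \subset V_n$ determines a leveled graph with vertices $V_n \setminus V_0$. Its edges are those of $G$ that start at an input or in $V_n$, and end at an output or outside $V_0$. This defines a simplicial map $D(G)_{h\Aut G} \to N^{(k)}$.

Let $\partial D(G)$ consist of the chains with $V_0 \neq \varnothing$ or $V_n \neq V$. These map into $N^{(k-1)}$, and the remaining chains are exactly the levelings of $G$. Hence $N^{(k)}$ is the pushout of $N^{(k-1)}$ along
\begin{equation}\label{eq:attach}
\Sym\Bigl(\coprod_G \partial D(G)_{h\Aut G}\Bigr) \longrightarrow \Sym\Bigl(\coprod_G D(G)_{h\Aut G}\Bigr).
\end{equation}
Indeed, pushouts are computed degreewise, and in each degree this one freely adjoins the connected leveled graphs with $k$ vertices.

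For $k = 1$, the graphs $G$ correspond to the generators, $\Aut G$ is trivial, and $\partial D(G) \subset D(G)$ is $\partial\Delta^1 \subset \Delta^1$. For $k \geq 2$ we claim that this inclusion is inner anodyne. Let $U$ be the nerve of the poset obtained by removing $\varnothing$ and $V$. The set $M$ of vertices without predecessors is a vertex of $U$, because $G$ has an edge between two vertices. The inequalities $V' \supset V' \cap M \subset M$ contract $U$. Now
\[
D(G) = \Delta^0 \star U \star \Delta^0, \qquad \partial D(G) = (\Delta^0 \star U) \cup_U (U \star \Delta^0).
\]
For an inclusion $U' \subset U''$, consider the inclusion of
\[
(\Delta^0 \star U'') \cup (U'' \star \Delta^0) \cup (\Delta^0 \star U' \star \Delta^0)
\]
in $\Delta^0 \star U'' \star \Delta^0$. For $\Lambda^m_i \subset \Delta^m$ it is the inner horn $\Lambda^{m+2}_{i+1} \subset \Delta^{m+2}$. So it is inner anodyne whenever $U' \subset U''$ is anodyne. Starting from $\partial D(G)$, first fill the inner horn $\varnothing < M < V$, and then apply this observation to $\{M\} \subset U$. The claim follows.

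The localization from simplicial spaces to $\infty$-categories preserves colimits and finite products, and it inverts inner anodyne maps \cite{jt}. On commutative monoids it therefore preserves colimits and commutes with $\Sym$. It sends $N$ to $\sfQ$, and it inverts \eqref{eq:attach} for $k \ge 2$. So $\sfQ$ is obtained from $\Sym(\frakC)$ by freely adjoining one morphism for each generator. Mapping into $\Fun(S,\catw)$ for all $S$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells} in the simplicial setting]
In each simplicial degree $n$, a cell PROP is free on the $n$-simplices of $B \setminus A$, taken over all its cells. By Lemma \ref{lem:discrete}, both assertions hold for the PROPs of $n$-simplices. Now take the limit over $[n] \in \Delta$, using $\sfP_\infty = \colim \sfP_n$ and $\Ins(A) \simeq \lim \Ins(A_n)$.
\end{proof}

For the enriched setting we need the homotopy theory of PROPs. Those with non-empty inputs are the algebras over a colored operad in sets. Its operations are graphs with ordered legs and numbered vertices, in which every vertex has an input. By rigidity, the symmetric groups act freely on it. The same is true for non-empty outputs.

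For such an operad, White and Yau proved two facts. Its algebras in $\cate$ form a semi-model category with entrywise fibrations and weak equivalences, whose cofibrant objects have cofibrant entries \cite[Theorem 6.3.1]{wy1}. The localization of the cofibrant objects is the $\infty$-category of algebras over the operad in $\catv$ \cite[Section 7]{wy2}; this extends \cite[Theorem 4.10]{haugseng}. Call this localization $\catp$. It is cocomplete, and the functor that takes entries is monadic and preserves sifted colimits. The pushouts and sequential colimits that build a cell PROP are colimits in $\catp$.

\begin{lemma}\label{lem:sifted}
The construction $\sfP \mapsto \Phat$ inverts weak equivalences between PROPs with cofibrant entries. The induced functor $\catp \to \CAlg(\PrL)_{\catv/}$ preserves sifted colimits.
\end{lemma}

\begin{proof}
Let $O$ be the set of profiles. The evaluation functor $\Phat \to \catv^O$ is conservative and preserves limits and colimits, so it is monadic. Its monad is
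\[
(T_\sfP U)(\uc) = \coprod_{\ud} \sfP\dc \otimes U(\ud).
\]
This proves the first assertion.

Monadic functors correspond to monads, compatibly with morphisms \cite[\S4.7.3]{ha}, \cite{haugseng2}. So $\sfP \mapsto T_\sfP$ is a functor from $\catp$ to algebras in the presentably monoidal $\infty$-category $\Fun^L(\catv^O,\catv^O)$. Sifted colimits of algebras are computed on underlying objects, so by the displayed formula this functor preserves them.

Let $H \colon S \to \catv^O$ be a small diagram. The action of $\Fun^L(\catv^O,\catv^O)$ on $H$ preserves colimits, so $H$ has an endomorphism algebra. The $T$-module structures on $H$ are the maps from $T$ to this algebra \cite[\S4.7.1]{ha}. Hence the formation of $T$-modules takes colimits in $T$ to limits over $\catv^O$. Thus a sifted colimit $\sfP = \colim \sfP_i$ gives $\Phat = \lim \Phat_i$ along the right adjoints. Equivalently, $\Phat = \colim \Phat_i$ in $\PrL$. Finally, sifted colimits in $\CAlg(\PrL)_{\catv/}$ are computed in $\PrL$.
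\end{proof}

\begin{lemma}\label{lem:enrichedfree}
Let $\sfP = F(A)$, with $A$ as in Proposition \ref{prop:cells}. For $\catw \in \CAlg(\PrL)_{\catv/}$, the space of maps $\Phat \to \catw$ is the space of objects $X \in \catw^\frakC$ equipped with maps $A_\alpha \otimes X_{\uc_\alpha} \to X_{\ud_\alpha}$.
\end{lemma}

\begin{proof}
Regard the indices $\alpha \in \Lambda$ as new colors. Let $\sfQ$ be the free $(\frakC \sqcup \Lambda)$-colored PROP in sets on generators $(\alpha,\uc_\alpha) \to \ud_\alpha$. Let $\catu = \PSh(\Sym \Lambda)$, where $\PSh$ denotes presheaves of spaces with Day convolution. Let $\catu \to \catv$ be the map in $\CAlg(\PrL)$ with $\alpha \mapsto A_\alpha$, and form the pushout
\[
\catm = \PSh(\sfQ) \otimes_{\catu} \catv.
\]
By Lemma \ref{lem:discrete} and the universal property of Day convolution \cite[\S4.8.1]{ha}, $\catm$ has the stated universal property. So there is a canonical functor $\catm \to \Phat$, and we must show that it is an equivalence.

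The $\frakC$-profiles define a $\catu$-linear functor $\catu^O \to \PSh(\sfQ)$. It is left Kan extension along the essentially surjective functor $\Sym\Lambda \times O \to \sfQ$. Its right adjoint is restriction, which is conservative and preserves colimits.

We claim that this right adjoint is $\catu$-linear. It suffices to check this on representables. No generator has an output colored by $\Lambda$, so every such output of a graph lies on an edge that meets no vertex. For $\Lambda$-profiles $\lambda, \mu, \nu$, this gives
\[
\sfQ\binom{\mu,\nu,\ud}{\lambda,\uc} = \coprod_{\mu \hookrightarrow \lambda} \sfQ\binom{\nu,\ud}{\lambda \setminus \mu,\ \uc},
\]
where the injections preserve colors. As a presheaf in $\lambda$, the right side is the Day convolution with $y(\mu)$. This proves the claim.

We may therefore base change the whole adjunction along $\catu \to \catv$. We obtain a functor $\catv^O \to \catm$ with a $\catv$-linear, colimit-preserving right adjoint. This right adjoint is conservative, since the image of $\catv^O$ generates $\catm$ under colimits. Its monad is the matrix with entries
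\[
\colim_{\lambda \in \Sym\Lambda} \ \sfQ\binom{\ud}{\lambda,\uc} \otimes A_\lambda .
\]
In a graph that contributes here, the inputs $\lambda$ correspond bijectively to the vertices. So this is the colimit of $\bigotimes_v A_{\alpha(v)}$ over the groupoid of graphs for $A$ with ordered legs $(\uc;\ud)$. That groupoid is discrete by rigidity.

The functor $\catm \to \Phat$ sends the summand of a graph to the corresponding composite of generators. By \eqref{eq:free}, it induces an equivalence on these entries. It preserves colimits and is $\catv$-linear, so it commutes with the two right adjoints and identifies their monads. Both right adjoints are monadic, so $\catm \simeq \Phat$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells} in the enriched setting]
Part (1) is Lemma \ref{lem:enrichedfree} with $\catw = \Fun(S,\catv)$. For (2), regard $\sfP \mapsto \Phat$ as a functor from $\catp$ to the objects of $\CAlg(\PrL)$ under $\Phat_0$. It preserves the initial object, and it preserves sifted colimits by Lemma \ref{lem:sifted}. It preserves coproducts of free PROPs by Lemma \ref{lem:enrichedfree}. Every object of $\catp$ is a geometric realization of free ones, so it preserves all finite coproducts. Hence it preserves all small colimits, and $\halg$ takes colimits in $\catp$ to limits.
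\end{proof}

\section{Diagrams of strict algebras}\label{sec:diagrams}

In this section we show that suitable diagrams of coherent algebras can be made strict, relative to a part that is already strict. We assume the fibrancy condition. Until \S\ref{subsec:outputs}, $\sfP$ is a cell PROP whose cells have non-empty inputs.

\begin{definition}
A small category $K$ is of \textbf{join type} if every slice $K/k$ is a finite poset with binary joins. A \textbf{sieve} in $K$ is a full subcategory $K'$ that contains the source of every morphism with target in $K'$.
\end{definition}

Sieves in, and finite products of, categories of join type are of join type. Such a category is direct, with the cardinality of $K/k$ as the degree of $k$. So $\cate^K$ has the projective (Reedy) model structure, with pointwise fibrations and weak equivalences. We give it the pointwise tensor product, and write $\Hom_K(U,T) = \int_k \Hom(U(k),T(k)) \in \catb$.

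A diagram $K \to \alg(\sfP)$ is the same as a pointwise bifibrant $X \in (\cate^K)^\frakC$ with a PROP map $\sfP \to E_X$, where now $E_X\dc = \Hom_K(X_{\uc},X_{\ud})$. We call the diagram \textbf{cofibrant} if each $X_c$ is cofibrant in $\cate^K$.

\begin{lemma}\label{lem:tensor}
If $K$ is of join type, the tensor product of two cofibrant objects of $\cate^K$ is cofibrant.
\end{lemma}

\begin{proof}
A pair of morphisms $k \to n \leftarrow l$ factors uniquely through its join $m \to n$ in $K/n$. Therefore
\begin{equation}\label{eq:join}
K(k,-) \times K(l,-) \cong \coprod K(m,-),
\end{equation}
where the coproduct is over the pairs $k \to m \leftarrow l$ whose join is the identity of $m$. A cofibrant diagram is built from cells $K(k,-) \cdot i$, with $i$ a cofibration of $\cate$. By \eqref{eq:join} and the pushout-product axiom, the pushout-product of two cells is a coproduct of cells.
\end{proof}

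So $X_{\uc}$ is cofibrant for a cofibrant diagram $X$, provided that $\uc \neq \varnothing$. The constant diagram $X_\varnothing$ is usually not cofibrant.

\begin{proposition}\label{prop:replace}
If $K$ is of join type, every diagram $X \colon K \to \alg(\sfP)$ is connected to a cofibrant diagram by a zigzag of natural weak equivalences in $\alg(\sfP)$.
\end{proposition}

\begin{proof}
For each color, choose an acyclic fibration $q_c \colon Y_c \to X_c$ in $\cate^K$ with $Y_c$ cofibrant. Fix a biarity $(\uc;\ud)$ with $\uc \neq \varnothing$. Then $Y_{\uc}$ is cofibrant by Lemma \ref{lem:tensor}.

Under (F2) we argue as in \cite[Theorem 1.2(2)]{jy}. Let $E_q$ be the PROP of pairs of operations on $Y$ and $X$ that are compatible with $q$. In our biarity, $E_q \to E_X$ is a base change of $\Hom_K(Y_{\uc}, q_{\ud})$. This is an acyclic fibration, because $q_{\ud}$ is one. So $\sfP \to E_X$ lifts to $E_q$, and $q$ becomes a map of diagrams of algebras.

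Now assume (F1). Then $\Hom_K(U,T)$ is fibrant in $\catb$ for \emph{all} $U, T \in \cate^K$. In the simplicial setting this holds because it is a singular complex. Consequently, if $u$ is an (acyclic) cofibration in $\catb$ and $U$ is any diagram, then
\begin{equation}\label{eq:anyU}
\Hom_K(u \otimes U, T) = \Hom_K(U,T)^u \quad\text{is an (acyclic) fibration.}
\end{equation}

Choose a cylinder $\kappa \colon \bone \sqcup \bone \to J$ for the unit of $\catb$, and let $\iota \colon \bone \to J$ be its second end. Let $Z_c$ be the mapping cylinder of $q_c$, obtained by gluing $J \otimes Y_c$ to $X_c$ along that end. Then $Z_c$ is pointwise cofibrant, and both maps $X_c \to Z_c \leftarrow Y_c$ are weak equivalences. The map $X_c \to Z_c$ is a pushout of $\iota \otimes Y_c$, and $X_c \sqcup Y_c \to Z_c$ is a pushout of $\kappa \otimes Y_c$.

Change one tensor factor at a time. This writes $X_{\uc} \to Z_{\uc}$ as a finite composite of pushouts of maps $\iota \otimes U$. It also writes $(X \sqcup Y)_{\uc} \to Z_{\uc}$ as a finite composite of pushouts of maps $\kappa \otimes U$. Since $\uc \neq \varnothing$, the object $X_{\uc} \sqcup Y_{\uc}$ is a coproduct summand of $(X \sqcup Y)_{\uc}$. By \eqref{eq:anyU} we conclude:
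\begin{enumerate}
\item[(i)] $\Hom_K(Z_{\uc},Z_{\ud}) \to \Hom_K(X_{\uc},Z_{\ud})$ is an acyclic fibration;
\item[(ii)] $\Hom_K(Z_{\uc},Z_{\ud}) \to \Hom_K(X_{\uc},Z_{\ud}) \times \Hom_K(Y_{\uc},Z_{\ud})$ is a fibration.
\end{enumerate}

Let $E'$ be the endomorphism PROP of the diagram $X \to Z \leftarrow Y$, which consists of compatible triples of operations. Its entry $M = E'\dc$ is given by
\[
M' = E_X\dc \times_{\Hom_K(X_{\uc},Z_{\ud})} E_Z\dc, \qquad M = M' \times_{\Hom_K(Y_{\uc},Z_{\ud})} E_Y\dc .
\]
By (i), $M' \to E_X\dc$ is an acyclic fibration. By (ii), both
\[
M' \to E_X\dc \times \Hom_K(Y_{\uc},Z_{\ud}) \quad\text{and}\quad M \to E_X\dc \times E_Y\dc
\]
are fibrations. All the factors are fibrant, so $M' \to \Hom_K(Y_{\uc},Z_{\ud})$ and $M \to E_X\dc$ are fibrations.

The map $E_Y\dc \to \Hom_K(Y_{\uc},Z_{\ud})$ is a weak equivalence between fibrant objects, since $Y_{\uc}$ is cofibrant and $Y_{\ud} \to Z_{\ud}$ is a weak equivalence between fibrant diagrams. Its base change $M \to M'$ along a fibration is again a weak equivalence. Hence $E' \to E_X$ is an acyclic fibration in every biarity with $\uc \neq \varnothing$. Lifting $\sfP \to E_X$ makes $X \to Z \leftarrow Y$ the required zigzag.
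\end{proof}

Below, $\Map(K,\catt)$ denotes the space of functors from $K$ to an $\infty$-category $\catt$.

\begin{proposition}\label{prop:extend}
Let $j \colon K' \to K$ be a sieve in a category of join type, and let $X' \colon K' \to \alg(\sfP)$ be cofibrant. Every component of the fiber $\Phi$ of
\[
\Map(K,\halg(\sfP)) \longrightarrow \Map(K',\halg(\sfP))
\]
over $\gamma X'$ contains $\gamma X$ for some cofibrant diagram $X \colon K \to \alg(\sfP)$ that strictly extends $X'$.
\end{proposition}

\begin{proof}
Fix a point of $\Phi$. Let $\Phi_\beta$ be the corresponding fiber for $\sfP_\beta$, and let $S_\beta$ be the set of cofibrant extensions of $X'$ as a diagram of $\sfP_\beta$-algebras. Let $G_\beta$ be the homotopy fiber of $S_\beta \to \Phi_\beta$ over the image of our point. By Proposition \ref{prop:cells}, $G_\lambda \simeq \lim_{\beta < \lambda} G_\beta$ at limit ordinals. It suffices to show that $G_0$ is non-empty and that each $G_{\beta+1} \to G_\beta$ is surjective on components. Indeed, the tower is then equivalent to a continuous tower of surjective Kan fibrations, and its limit is non-empty.

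For $\beta = 0$ we work one color at a time. By (M1), the given point is represented by a bifibrant $Y \in \cate^K$ and a weak equivalence $w \colon X' \to j^*Y$. We extend $X'$ and $w$ over the objects $k \notin K'$ by induction on degree. At $k$, factor the map from the latching object $L_kX \to Y(k)$ as a cofibration $L_kX \to X(k)$ followed by an acyclic fibration. The resulting diagram is bifibrant and defines a point of $G_0$.

For the successor step, let the new cell be $A \to B$ in biarity $(\uc;\ud)$. It is enough to show that
\[
S_{\beta+1} \longrightarrow S_\beta \times_{\Phi_\beta} \Phi_{\beta+1}
\]
is surjective on components, since $G_{\beta+1} \to G_\beta$ is a base change of this map. Fix $X \in S_\beta$. The diagram $X_{\uc}$ is cofibrant by Lemma \ref{lem:tensor}, and $X_{\ud}$ is fibrant by the fibrancy condition. Since $K'$ is a sieve, $j_!j^*X_{\uc} \to X_{\uc}$ is the inclusion of the cells indexed by $K'$. Therefore
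\[
T' = (A \otimes X_{\uc}) \sqcup_{A \otimes j_!j^*X_{\uc}} (B \otimes j_!j^*X_{\uc}) \longrightarrow T = B \otimes X_{\uc}
\]
is a cofibration between cofibrant objects.

The $\sfP_\beta$-structure of $X$ and the $\sfP_{\beta+1}$-structure of $X'$ define a map $f \colon T' \to X_{\ud}$. The elements of $S_{\beta+1}$ over $X$ are the strict extensions of $f$ to $T$. By Proposition \ref{prop:cells}(2) and (M1), the fiber of $\Phi_{\beta+1} \to \Phi_\beta$ over $\gamma X$ is the space of extensions of $f$ to $T$ in $L(\cate^K)$. By (M2), each of its components contains a strict extension.
\end{proof}

\subsection{Non-empty outputs}\label{subsec:outputs}
Now let $\cate = \Ch(R)$, and let $\sfP$ be a cell PROP whose cells have non-empty outputs. For $K$ of join type, give $\cate^{K^{op}}$ the Reedy model structure. Its cofibrations and weak equivalences are pointwise, and a diagram is fibrant when its matching maps are surjective. Call $X \colon K^{op} \to \alg(\sfP)$ \textbf{fibrant} if each $X_c$ is fibrant.

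\begin{proposition}\label{prop:dual}
In this situation, Propositions \ref{prop:replace} and \ref{prop:extend} hold for diagrams indexed by $K^{op}$, with ``fibrant'' in place of ``cofibrant''.
\end{proposition}

\begin{proof}
We first show that bifibrant diagrams are closed under tensor products. Forget the differentials of such a diagram $U$, and split its matching maps by induction on degree. This gives $U(n) \cong \bigoplus_{k \to n} N_k$ for graded projective modules $N_k$, with projections as structure maps. Conversely, a diagram of this form has surjective matching maps. By \eqref{eq:join}, the tensor product of two such diagrams has the same form. Thus, for a fibrant diagram of algebras $X$, the diagram $X_{\ud}$ is fibrant if $\ud \neq \varnothing$, and $X_{\uc}$ is cofibrant for every $\uc$.

For the replacement, choose acyclic cofibrations $i_c \colon X_c \to Y_c$ with $Y_c$ fibrant. In a biarity with $\ud \neq \varnothing$, the map $E_i \to E_X$ is a base change of the acyclic fibration $\Hom_{K^{op}}(i_{\uc}, Y_{\ud})$. So the structure on $X$ lifts to $E_i$.

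For the extension, use the same tower $G_\beta$. At $\beta = 0$, represent the point by a bifibrant $Y$ and a weak equivalence $j^*Y \to X'$. Extend it by factoring the map $Y(k) \to M_kX$ to the matching object as an acyclic cofibration followed by a fibration. At a successor, apply (M2) to the cofibration $A \otimes X_{\uc} \to B \otimes X_{\uc}$ and the fibration $X_{\ud} \to j_*j^*X_{\ud}$.
\end{proof}

\section{Rectification of homotopy algebras}\label{sec:rectification}

We now deduce the positive results of the Introduction. The first step is to see that categories of join type can replace arbitrary simplicial sets. The construction is the one used for frames in cofibration categories \cite{szumilo}.

For a simplicial set $S$, let $K(S)$ be the category whose objects are all the simplices $\sigma \in S_n$, $n \ge 0$. A morphism $\tau \to \sigma$ is an order-preserving injection $f \colon [k] \to [n]$ with $f^*\sigma = \tau$. The slice over $\sigma$ is the poset of non-empty subsets of $[n]$, so $K(S)$ is of join type. Let $\ell \colon K(S) \to S$ be the last vertex map. Call the morphism $f$ \textbf{marked} if $\sigma$ factors through the surjection $[n] \to [f(k)]$ given by $i \mapsto \min(i,f(k))$. Then $\ell$ takes marked morphisms to degenerate edges.

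\begin{lemma}\label{lem:subdivision}
The map $\ell$ exhibits $S$ as the $\infty$-categorical localization of $K(S)$ at the marked morphisms.
\end{lemma}

\begin{proof}
Regard the nerve of $K(S)$ as a marked simplicial set, and mark only the degenerate edges of $S$. As functors of $S$, both preserve colimits and monomorphisms. By skeletal induction it suffices to treat $S = \Delta^p$.

In this case the objects of $K(S)$ are the non-empty, weakly increasing sequences $x$ in $[p]$. A morphism is marked exactly when it preserves the last value $\ell(x)$. The functor $s(i) = (0,1,\dots,i)$ satisfies $\ell s = \mathrm{id}$. Obtain $r(x)$ from $x$ by inserting one new copy of each $i \le \ell(x)$, placed before the old copies of $i$. Then $r$ is a functor, and there are natural marked morphisms $x \to r(x) \leftarrow s\ell(x)$. So $s$ and $\ell$ are inverse after localization.
\end{proof}

\begin{proposition}\label{prop:criterion}
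Let $\gamma \colon \cata \to \catt$ be a functor from a category to a locally small $\infty$-category. Let $L\cata$ be the localization at the class $W$ of morphisms inverted by $\gamma$. Suppose that, for each $K$ of join type, certain diagrams $K \to \cata$ are called special, and that the following hold.
\begin{enumerate}
\item[(a)] Diagrams on discrete categories are special, and so is the disjoint union of two special diagrams.
\item[(b)] Every diagram is connected to a special one by a zigzag of natural transformations in $W$.
\item[(c)] For a sieve $K' \subset K$ and a special $X' \colon K' \to \cata$, each component of the fiber of $\Map(K,\catt) \to \Map(K',\catt)$ over $\gamma X'$ contains $\gamma X$ for some $X \colon K \to \cata$ extending $X'$.
\end{enumerate}
Then the induced functor $\bar\gamma \colon L\cata \to \catt$ is an equivalence.
\end{proposition}

\begin{proof}
Let $H \colon S \to \catt$ be a small diagram, and suppose that we are given lifts to $\cata$ of the values of $H$ on a set $S_0$ of vertices. These vertices form a discrete sieve in $K(S)$. By (a) and (c), there is a diagram $Y \colon K(S) \to \cata$ extending the given lifts, with $\gamma Y \simeq H\ell$ relative to $S_0$. It takes marked morphisms into $W$. By Lemma \ref{lem:subdivision} it descends to $s \colon S \to L\cata$, with $\bar\gamma s \simeq H$ relative to $S_0$.

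Taking $S$ to be a point shows that $\bar\gamma$ is essentially surjective. For $x,y \in \cata$, let $U$ be a small model of $\Map_\catt(\gamma x,\gamma y)$. Obtain $S$ from $U \times \Delta^1$ by collapsing each of its two ends to a vertex, and let $S_0$ consist of these two vertices. Then $s$ gives a homotopy section of
\begin{equation}\label{eq:mapping}
\Map_{L\cata}(x,y) \longrightarrow \Map_\catt(\gamma x,\gamma y).
\end{equation}
It remains to prove that \eqref{eq:mapping} is injective on components and on homotopy groups.

Let $\cata_0 \subset \cata$ be a small full subcategory. Choose a small sub-quasi-category $S \subset \catt$ that contains the image of the nerve of $\cata_0$ and whose inclusion is fully faithful. Construct $Y$ and $s$ as above for this inclusion. We claim that $s\bar\gamma \colon L\cata_0 \to L\cata$ is equivalent to the canonical functor.

Put $K = K(\cata_0)$. The two diagrams $\ell$ and $Y \circ K(\gamma)$ from $K$ to $\cata$ have equivalent images under $\gamma$. By (b), replace them by special diagrams $X_0$ and $X_1$. Consider the sieve
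\[
K \times \{0,1\} \subset K \times (0 \to 2 \leftarrow 1).
\]
The equivalence $\gamma X_0 \simeq \gamma X_1$ extends $\gamma X_0 \sqcup \gamma X_1$ to a diagram that is constant in the second variable. By (a) and (c), there is a zigzag $X_0 \to X_2 \leftarrow X_1$ of natural transformations in $W$. So $\ell$ and $Y \circ K(\gamma)$ become equivalent in $L\cata$. There the second diagram is equivalent to $s\gamma\ell$, and the claim follows from Lemma \ref{lem:subdivision}.

The source of \eqref{eq:mapping} is the filtered colimit of the spaces $\Map_{L\cata_0}(x,y)$. Take two components, or two elements of a homotopy group, that have the same image under \eqref{eq:mapping}. They come from some $L\cata_0$ and become equal in $S$. Applying $s$ and using the claim, they are equal in $L\cata$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:simplicial}]
The comparison functor is natural in $\sfP$, and equivalences are closed under retracts. So we may assume that $\sfP$ is a cell PROP whose cells all have non-empty inputs, or all have non-empty outputs. By Proposition \ref{prop:cells}, $\halg(\sfP)$ is locally small and $\gamma$ inverts exactly the weak equivalences.

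For non-empty inputs, apply Proposition \ref{prop:criterion} with the cofibrant diagrams as the special ones. Condition (a) is clear, and (b) and (c) are Propositions \ref{prop:replace} and \ref{prop:extend}. For non-empty outputs over $\Ch(R)$, apply it to $\gamma^{op}$ with the fibrant diagrams, using Proposition \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:invariance}]
Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:sifted}. For (2), let $\sfQ$ be a cofibrant replacement of the largest sub-PROP of $E_X$ with non-empty inputs, respectively outputs. The derived space in the statement is $\Map_\catp(\sfP,\sfQ)$. Since $X$ is a $\sfQ$-algebra, restriction gives a natural map from this space to the fiber of $\halg(\sfP) \to \catv^\frakC$ over $X$. Both sides take colimits in $\catp$ to limits. For $\sfP = F(A)$ the map is the equivalence
\[
\prod_\alpha \Map\bigl(A_\alpha, \Hom(X_{\uc_\alpha},X_{\ud_\alpha})\bigr) \simeq \prod_\alpha \Map_\catv(A_\alpha \otimes X_{\uc_\alpha}, X_{\ud_\alpha}).
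\]
Free PROPs generate $\catp$ under colimits, so the map is always an equivalence. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectra}]
The $S$-modules form a topological symmetric monoidal model category in which every object is fibrant \cite[VII.4]{ekmm}, and $\catv = \mathrm{Sp}$. Let $\sfO_{prop}$ be the PROP generated by $\sfO$. Strict $\sfO$-coalgebras are the algebras over its opposite $\sfP$. The functor $\sfO \mapsto \sfP$ is a left adjoint that takes cells to cells with one input. So $\sfP$ is cofibrant with non-empty inputs. Moreover, $(\sfO_{prop})_\infty$ is the monoidal envelope of the $\infty$-operad of $\sfO$. By Theorem \ref{thm:simplicial} and \cite[Proposition 2.2.4.9]{ha},
\[
L\alg(\sfP) \simeq \Fun^\otimes\bigl((\sfO_{prop})_\infty, \mathrm{Sp}^{op}\bigr)^{op} \simeq \mathrm{Alg}_\sfO(\mathrm{Sp}^{op})^{op}. \qedhere
\]
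\end{proof}

\section{Failure of rectification}\label{sec:counter}

This section contains the two counterexamples. The first has a strict model in pointed topological spaces, so its obstruction really comes from the lack of fibrancy.

\begin{proof}[Proof of Theorem \ref{thm:failure}(1)]
By Proposition \ref{prop:cells}(1), a coherent algebra is a pointed space $T$ with a map $T \to T \wedge T$. Take $T = S^0 \vee S^1$, so that $T \wedge T = S^0 \vee S^1 \vee S^1 \vee S^2$. Use the identity on $S^0$ and the pinch map $S^1 \to S^1 \vee S^1$.

Suppose that a map of pointed simplicial sets $\Delta \colon X \to X \wedge X$ represents this algebra. Write $X = X_0 \sqcup X_1$, where $X_0 \simeq S^1$ contains the base point and $X_1$ is weakly contractible. The base point component of $X \wedge X$ is
\[
(X_0 \wedge X_0) \vee (X_0 \wedge (X_1)_+) \vee ((X_1)_+ \wedge X_0).
\]
The first summand is simply connected, and the other two project to $X_0$ by weak equivalences. Its fundamental group is therefore $\mathbb{Z} * \mathbb{Z}$. The map $\Delta$ sends a generator of $\pi_1X$ to a product of generators of the two factors. So it sends every non-trivial element to a reduced word with at least two syllables.

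Choose a non-trivial based edge loop in $X$ with the least possible number $m \ge 1$ of edges. Its image under $\Delta$ is an edge loop with $m$ edges. Cut this image at each passage through the base point. Each piece lies in one wedge summand, and at least two pieces are non-trivial in $\pi_1$. Each of these two projects to a non-trivial loop in $X_0$, so it has at least $m$ edges. Thus $m \ge 2m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(2)]
Let $D$ be the acyclic complex $\Bbbk \to \Bbbk$ in degrees $1$ and $0$. Let $\sfP$ be free on two copies of $D$. One has no inputs and two outputs, and the other has two inputs and no outputs. Each entry of $\sfP$ is a sum, over graphs, of coinvariants of tensor powers of $D$ under finite groups. In characteristic $0$, the summand of every graph with a vertex is acyclic. So the map from the initial PROP to $\sfP$ is a weak equivalence. By Lemma \ref{lem:sifted} and Proposition \ref{prop:cells}(1), the forgetful functor $\halg(\sfP) \to \catv$ is an equivalence.

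A strict $\sfP$-algebra is a complex $X$ with chain maps $u_X \colon \Bbbk \to X \otimes X$ and $b_X \colon X \otimes X \to \Bbbk$, together with a null-homotopy of each. Define
\[
\theta_X = (b_X \otimes 1)(1 \otimes u_X) \colon X \to X.
\]
For a morphism of algebras $f \colon X \to Y$, put
\[
g = (b_Y \otimes 1)(1 \otimes f \otimes 1)(1 \otimes u_X) \colon Y \to X.
\]
The identities $b_Y(f \otimes f) = b_X$ and $(f \otimes f)u_X = u_Y$ give $gf = \theta_X$ and $fg = \theta_Y$. Hence $\theta_X$ is nilpotent if and only if $\theta_Y$ is. Nilpotence of $\theta$ is therefore constant along zigzags.

Let $X = D \oplus D^\vee$, and let $b_X$ be its non-degenerate evaluation pairing. Let $u_X$ be the inverse copairing, so that $\theta_X$ is the identity. Both maps admit null-homotopies, since $X \otimes X$ is contractible. This gives an acyclic algebra that is not connected to the zero algebra by any zigzag. The two algebras are equivalent in $\halg(\sfP) \simeq \catv$, but not in $L\alg(\sfP)$.
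\end{proof}

\end{document}
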